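\documentclass[11pt]{article}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}

\title{A converse to the solution of the tennis ball problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The generating function for lattice paths that stay on one side of an
eventually periodic boundary is known to be algebraic. We prove the
converse, with no restriction on the boundary. This determines all the
rules for adding balls under which the tennis ball problem has an
algebraic solution. Among convergent series, the same condition
characterizes the D-finite ones.

The proof compares the boundary with a translate of itself by means of
the FKG inequality. We also show that, for any other boundary at bounded
distance from a line, the circle of convergence is a natural boundary.
This answers a question of Kung, de Mier, Sun and Yan on lines of
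irrational slope.
\end{abstract}

\section{Introduction}

We consider the following form of the tennis ball problem. We are given
balls labelled $1,2,3,\dots$, a positive integer $k$, and a sequence
$l_1,l_2,\dots$ of non-negative integers, which we call the \emph{rule}.
At turn $n$ the next $k+l_n$ balls are dropped into a basket, and then
any $k$ balls are taken out of it. Let $q_n$ be the number of
possibilities for the set of balls taken out during the first $n$ turns,
with $q_0=1$. We ask how the nature of the series
$Q(z)=\sum_{n\ge0}q_nz^n$ depends on the rule.

Put $L_n=l_1+\dots+l_n$. A set of $kn$ labels can occur if and only if,
for each $i\le n$, at least $ki$ of its elements are at most $ki+L_i$;
to obtain such a set, take its balls out in increasing order. Writing
the labels as $x_1+1<x_2+2<\dots<x_{kn}+kn$, we see that $q_n$ counts
the integer sequences such that
\begin{equation}\label{eq:seq}
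 0\le x_1\le x_2\le\dots\le x_{kn},\qquad
 x_{ki}\le L_i\quad(1\le i\le n).
\end{equation}
If $x_j$ is read as the abscissa of the $j$th North step, these are the
paths from $(0,0)$ to $(L_n,kn)$ with steps $E=(1,0)$ and $N=(0,1)$ that
stay weakly above $E^{l_1}N^k\cdots E^{l_n}N^k$. For a constant rule
$l_n=l$, a half turn of the plane gives the paths weakly below
$(N^kE^l)^n$. For $k=1$ we get an arbitrary boundary, with paths counted
by their height.

Constant rules were studied in \cite{MSV} and solved in general by de
Mier and Noy \cite{MN}, who expressed $Q$ through the roots of
$(w-1)^l=zw^{k+l}$ and proved algebraicity for all periodic boundaries.
Kung, de Mier, Sun and Yan \cite{KMSY} extended this to eventually
periodic boundaries, and asked, at the end of their Section~4, what can
be said for a line of irrational slope. Closed formulas for special
periodic boundaries appear in \cite{CCKMW,IR}, and lines of rational
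slope are analysed in detail in \cite{BW}. In all these results
periodicity is a hypothesis, and we know of no earlier proof that it is
necessary.

We prove that \emph{$Q$ is algebraic if and only if the rule is
eventually periodic}. The idea is to slide the boundary along itself by
$h$ turns. Unless $h$ is eventually a period, a suitable translate
eventually lies on one side of the boundary, and meets it and leaves it
infinitely often. Each new meeting forces a definite gap between
$q_{n+h+1}/q_{n+h}$ and $q_{n+1}/q_n$. For the coefficients of an
algebraic series, however, this gap can be made as small as we please by
choosing $h$ well.

The next section collects the tools. In Section~\ref{sec:main} we prove
the characterization, which also covers convergent D-finite series; see
Theorem~\ref{th:main}. In Section~\ref{sec:line} we obtain a natural
boundary whenever $L_n=\sigma n+O(1)$ and the rule is not eventually
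periodic. Section~\ref{sec:div} deals with divergent series. There we
exclude D-finiteness except when $L_n\sim cn^\gamma$ with $\gamma>1$
rational and $c$ an algebraic multiple of $1/e$, a case that we leave
open. Some remarks close the paper.

\section{Preliminaries}

Throughout, $L=(L_1,L_2,\dots)$ and $r_n=q_{n+1}/q_n$. It is convenient
to allow other bounds and other starting points in (\ref{eq:seq}). Let
$A=(A_1,A_2,\dots)$ be a sequence of non-negative integers, not
necessarily monotone. For $0\le m<n$ and $x\in\mathbb Z$, let
$\Omega_n(A;x,m)$ be the set of integer sequences with
$$
 x\le x_{km+1}\le\dots\le x_{kn},\qquad x_{ki}\le A_i\quad(m<i\le n),
$$
and let $w_n(A;x,m)$ be its size. We abbreviate
$\Omega_n(A)=\Omega_n(A;0,0)$ and $q_n(A)=|\Omega_n(A)|$, so that
$q_n=q_n(L)$. If $A_{n+1}\ge A_n$, then choosing the last $k$ entries
gives
\begin{equation}\label{eq:ext}
 w_{n+1}(A;x,m)=\sum_{\Omega_n(A;x,m)}f(x_{kn}),\qquad
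 f(y)=\binom{A_{n+1}-y+k}{k}.
\end{equation}
From (\ref{eq:seq}) and (\ref{eq:ext}) we have
\begin{equation}\label{eq:triv}
 r_n\ge1+l_{n+1},\qquad
 \binom{L_m+k(n-m)}{L_m}\le q_n\le\binom{L_n+kn}{kn}\quad(m\le n).
\end{equation}
In particular $q_n$ is non-decreasing. Also, $Q$ has positive radius of
convergence if and only if $L_n=O(n)$, as one sees by taking $n=2m$ in
the lower bound.

The set $\Omega_n(A;x,m)$ is closed under componentwise minimum and
maximum, so it is a finite distributive lattice. The FKG inequality
\cite{FKG} says that, for the uniform measure on such a lattice, any two
non-increasing functions have non-negative covariance. Suppose that
$A'_i\le A_i$ for all $i$. The indicator of $\Omega_n(A')$ is
non-increasing on $\Omega_n(A)$, and hence
\begin{equation}\label{eq:fkg}
 \frac1{q_n(A')}\sum_{\Omega_n(A')}g\ \ge\
 \frac1{q_n(A)}\sum_{\Omega_n(A)}g
 \qquad\text{for every non-increasing } g.
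\end{equation}

We shall often use the fact that the beginning of the boundary is
eventually forgotten. Assume that $\liminf L_n/n>0$, and that
$A_i=L_{i+h}+s$ for all large $i$, where $h\ge0$ and $s$ are fixed
integers. We claim that
\begin{equation}\label{eq:forget}
 q_n(A)/q_{n+h}\ \text{ tends to a finite positive limit as }
 n\to\infty.
\end{equation}

To prove this, fix $m\ge0$ and an integer $x<L_{m+1}$, and put
$p_n=w_n(L;x+1,m)/w_n(L;x,m)$. This is the proportion of sequences in
$\Omega_n(L;x,m)$ with $x_{km+1}>x$. By (\ref{eq:ext}), $p_{n+1}$ is the
same proportion computed with the non-increasing weight $f(x_{kn})$. The
FKG inequality therefore gives $p_{n+1}\le p_n$.

Next we bound $p_n$ from below. After a translation we may suppose that
$x=m=0$ and $L_1\ge1$. Choose $j$ such that $L_i\ge\lceil i/j\rceil$ for
all $i$, and put $D_i=\lceil i/j\rceil-1$. Applying (\ref{eq:fkg}) to
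the indicator of $x_1=0$, we get
$$
 p_n\ge\frac{q_n(D)}{q_n(D+1)}\ge\frac{q_n(D)}{q_{n+j}(D)},
$$
where the second inequality is obtained by prefixing $kj$ zeros to the
sequences in $\Omega_n(D+1)$. Now $q_n(D)$ is non-decreasing in $n$, and
$q_{ja}(D)$ is the generalized Catalan number
$\frac1{kja+1}\binom{(kj+1)a}{a}$. The quotients of consecutive such
numbers are bounded, so $p_n$ stays away from $0$.

Thus $p_n$ has a positive limit, and so does $w_n(L;x,m)/w_n(L;x',m)$
for any $x,x'\le L_{m+1}$. Finally, for $m$ large and fixed, and $n>m$,
$$
 q_n(A)=\sum_{\Omega_m(A)}w_{n+h}(L;x_{km}-s,m+h),\qquad
 q_{n+h}=\sum_{\Omega_{m+h}(L)}w_{n+h}(L;x_{k(m+h)},m+h).
$$
Both sums are non-empty and range over sets independent of $n$, and all
their starting points are at most $L_{m+h}$. This proves
(\ref{eq:forget}).

A power series is \emph{D-finite} if it satisfies a non-trivial linear
differential equation with polynomial coefficients or, equivalently, if
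its coefficients satisfy a linear recurrence of the same kind. Algebraic
series are D-finite \cite[Chap.~6]{Stan} and have positive radius of
convergence. Suppose that $\sum a_nz^n$ is D-finite, with integer
coefficients and radius of convergence $1/\rho\in(0,\infty)$. It is then
a $G$-function, and by theorems of Andr\'e, Chudnovsky and Katz its
singularities are regular, with rational exponents. It follows (see
\cite[Th.~3 and Prop.~2.5]{Gar}) that
\begin{equation}\label{eq:G}
 a_n=\rho^nn^\alpha(\log n)^\beta\bigl(\Theta(n)+o(1)\bigr),\qquad
 \Theta(n)=\sum_{j=1}^dc_j\omega_j^n,
\end{equation}
where $\alpha\in\mathbb Q$, $\beta\ge0$ is an integer, $d\ge1$, the
$c_j$ are non-zero, and the $\omega_j$ are distinct and of modulus $1$.
For algebraic series this is classical singularity analysis. The use of
(\ref{eq:G}) to disprove D-finiteness in path counting has a precedent
in \cite{BRS}.

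\section{Main result}\label{sec:main}

We begin with an inequality in which generating functions play no role.
Assume that $R=\limsup r_n$ is finite and that $\liminf L_n/n>0$. Let
$h\ge1$ be such that $l_{n+h}\ne l_n$ for infinitely many $n$. We show
that
\begin{equation}\label{eq:gap}
 \limsup_{n\to\infty}\,(r_{n+h}-r_n)\ge1/R.
\end{equation}

By (\ref{eq:triv}) the rule is bounded. Hence the integers
$u_n=L_{n+h}-L_n$ are bounded, and they are not eventually constant.
Let $M=\limsup u_n$. Then $u_n\le M$ for all large $n$, and there are
infinitely many $n$ with
\begin{equation}\label{eq:meet}
 u_n<M=u_{n+1}.
\end{equation}
Define non-decreasing sequences $A'\le A$ by
$$
 A_i=L_i+M,\qquad A'_i=\min(L_{i+h},A_i),
$$
and note that $A'_i=L_{i+h}$ for all large $i$.

Take a large $n$ satisfying (\ref{eq:meet}), so that $A'_{n+1}=A_{n+1}$
and $A'_n\le A_n-1$. The function $f$ in (\ref{eq:ext}) is then the same
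for $A$ and for $A'$. Consider the non-increasing function
$$
 g=f\bigl(\min(x_{kn},A_n-1)\bigr).
$$
On $\Omega_n(A')$ it coincides with $f(x_{kn})$. On $\Omega_n(A)$ it is
at least $f(x_{kn})$, and it is larger by at least $1$ when
$x_{kn}=A_n$. The latter happens for at least $q_{n-1}(A)$ sequences,
since we may append $k$ copies of $A_n$ to any element of
$\Omega_{n-1}(A)$. Therefore (\ref{eq:ext}) and (\ref{eq:fkg}) give
$$
 \frac{q_{n+1}(A')}{q_n(A')}\ \ge\
 \frac{q_{n+1}(A)}{q_n(A)}+\frac{q_{n-1}(A)}{q_n(A)}.
$$
By (\ref{eq:forget}) and the boundedness of $r_n$, these three quotients
are $r_{n+h}+o(1)$, $r_n+o(1)$ and $1/r_{n-1}+o(1)$. This proves
(\ref{eq:gap}).

Now suppose that $Q$ is D-finite and has positive radius of convergence
$1/\rho$. Since $q_n\ge1$, we have $\rho\ge1$, and (\ref{eq:G}) applies
to $q_n$. If $\rho=1$, then $q_n$ grows at most polynomially. The lower
bound for $q_n$ in (\ref{eq:triv}) is a polynomial in $n$ of degree
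$L_m$, so $L$ is bounded and the rule is eventually $0$. We may thus
assume that $\rho>1$. The upper bound in (\ref{eq:triv}) will give
$\liminf L_n/n>0$ once we know that $\Theta$ stays away from zero.

Let $b_n=q_n\rho^{-n}n^{-\alpha}(\log n)^{-\beta}=\Theta(n)+o(1)$. The
values $\Theta(n-i)$, $0\le i<d$, are obtained from the numbers
$c_j\omega_j^n$ by a fixed invertible Vandermonde matrix. Hence there is
a $\delta>0$ with $\max_{0\le i<d}|\Theta(n-i)|\ge\delta$ for all $n$.
Since $q_n$ is non-decreasing, $b_{n-i}\le(\rho^i+o(1))b_n$ for each
fixed $i\ge0$, and it follows that $\liminf b_n\ge\delta\rho^{-d}>0$.
Consequently $q_n^{1/n}\to\rho$, which gives $\liminf L_n/n>0$, and
$$
 r_n=\rho\,\frac{\Theta(n+1)}{\Theta(n)}+o(1),
$$
where $\Theta(n)$ is bounded and, for large $n$, bounded away from zero.
In particular $R$ is finite.

By Dirichlet's theorem on simultaneous approximation, we can choose
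$h\ge1$ with $\max_j|\omega_j^h-1|$ as small as we wish. This makes
$\sup_n|\Theta(n+h)-\Theta(n)|$ as small as we wish, so for some $h$ we
have $\limsup|r_{n+h}-r_n|<1/R$. In view of (\ref{eq:gap}),
$l_{n+h}=l_n$ for all large $n$.

In the other direction, $Q$ is algebraic for every eventually periodic
rule. For $k=1$ this is Theorem~1.1 of \cite{KMSY}, whose right boundary
is $s_i=L_{i+1}+1$. For general $k$, insert $k-1$ zeros after each
$l_n$. Then $q_n$ is the term of index $kn$ for the new rule with one
ball removed per turn, and extracting every $k$th coefficient preserves
algebraicity.

Altogether we have the following characterization.

\begin{theorem}\label{th:main}
Let $k$ be a positive integer, and let $l_1,l_2,\dots$ be any sequence
of non-negative integers. Let $q_n$ be the number of lattice paths from
$(0,0)$ to $(L_n,kn)$ that stay weakly above
$E^{l_1}N^k\cdots E^{l_n}N^k$, and let $Q(z)=\sum_{n\ge0}q_nz^n$. The
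following are equivalent:
\begin{enumerate}
\item[\rm(a)] the sequence $(l_n)$ is eventually periodic;
\item[\rm(b)] $Q$ is algebraic;
\item[\rm(c)] $Q$ is D-finite and has positive radius of convergence.
\end{enumerate}
\end{theorem}

\medskip

The departures from periodicity may be arbitrarily rare. For example,
the rule $l_n=1$ with $k=1$ gives the Catalan numbers. If one extra ball
is added at each turn of some infinite set of density zero, then $Q$ is
not even D-finite.

\section{Boundaries close to a line}\label{sec:line}

In this section we assume that $|L_n-\sigma n|\le C$ for all $n$, where
$\sigma>0$ is real and $C\ge1$. Implied constants depend only on $k$,
$\sigma$ and $C$, and $a_n\asymp b_n$ means that both $a_n/b_n$ and
$b_n/a_n$ are bounded. Put
$$
 t=\frac k{k+\sigma},\qquad
 \rho=t^{-k}(1-t)^{-\sigma}
     =\frac{(k+\sigma)^{k+\sigma}}{k^k\sigma^\sigma}.
$$

We first estimate the numbers $q^0_n$ that correspond to the bounds
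$\lfloor\sigma i\rfloor$. The identity of Spitzer and Baxter
(\cite{Spi}, \cite[Chap.~XVIII]{Fel}) states that, for any real random
walk $S_n$ started at $0$ and any $0<v\le1$,
$$
 1+\sum_{n\ge1}z^n\,\mathbb E\bigl[v^{S_n};S_1,\dots,S_n\ge0\bigr]
 =\exp\sum_{n\ge1}\frac{z^n}n\,\mathbb E\bigl[v^{S_n};S_n\ge0\bigr].
$$
Let $x_1,x_2-x_1,x_3-x_2,\dots$ be independent, each taking the value
$y\ge0$ with probability $t(1-t)^y$. Take $S_n=\sigma n-x_{kn}$ and
$v=1-t$. Every sequence $(x_1,\dots,x_{kn})$ then has weight
$\rho^{-n}$, and the identity becomes
\begin{equation}\label{eq:spi}
 \sum_{n\ge0}q^0_nz^n=
 \exp\sum_{n\ge1}\binom{kn+\lfloor\sigma n\rfloor}{kn}\frac{z^n}n.
\end{equation}
Write the right-hand side as $\exp H(\rho z)$. By Stirling's formula,
$[z^n]H\asymp n^{-3/2}$. In a composition of $n$ into $j$ parts some
part is at least $n/j$, so
$[z^n]H^j=O(j^{5/2}H(1)^{j-1}n^{-3/2})$. Dividing by $j!$ and summing
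over $j\ge1$, we find that $q^0_n\asymp\rho^nn^{-3/2}$.

Call a sequence $A$ of non-negative integers \emph{close} if
$|A_i-\sigma i|\le3C$ for all $i$. Let $j=\lceil6C/\sigma\rceil$.
Prefixing $kj$ zeros shows that $q_n(A)\le q^0_{n+j}$ whenever
$A_i\le\sigma i+6C$ for all $i$. In the same way, $q_n(A)\ge q^0_{n-j}$
if $A$ is close and $n\ge j$. Hence, for $n\ge1$,
\begin{equation}\label{eq:order}
 q_n(A)\asymp\rho^nn^{-3/2}\qquad\text{uniformly for close } A,
\end{equation}
and the upper bound holds as soon as $A_i\le\sigma i+6C$ for all $i$.

Next we show that the middle part of the boundary has little influence.
Let $J\ge1$, and let $A$ and $B$ be close sequences that agree for
$i\le J$ and for $m-J<i\le m$. Then
\begin{equation}\label{eq:bulk}
 q_m(A)/q_m(B)=1+O(J^{-1/2}).
\end{equation}
Indeed, a sequence that belongs to just one of $\Omega_m(A)$ and
$\Omega_m(B)$ satisfies $x_{ki}\le\sigma i+3C$ for all $i\le m$, and
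$x_{ki}>\sigma i-3C$ for some $i$ with $J<i\le m-J$. Cut it after this
$x_{ki}$, and subtract $x_{ki}$ from the entries of the second piece.
The upper bound in (\ref{eq:order}) applies to both pieces. The number
of such sequences is therefore
$$
 O\Bigl(\rho^m\sum_{J<i\le m-J}i^{-3/2}(m-i)^{-3/2}\Bigr)
 =O\bigl(\rho^mm^{-3/2}J^{-1/2}\bigr),
$$
and (\ref{eq:bulk}) follows from (\ref{eq:order}).

From now on suppose that the rule is not eventually periodic. We borrow
the pigeonhole step from the proof of Szeg\H{o}'s theorem on power
series with finitely many distinct coefficients, as presented in
\cite[Section~5]{BS}. Fix $J$, and let $a$ be the number of values taken
by the rule, which is finite. Among any $a^{2J}+1$ consecutive starting
positions, two give the same block of $2J$ terms. Follow the two
occurrences until they first disagree, as they must. This produces
arbitrarily large $n$, and for each of them some $1\le h\le a^{2J}$,
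such that
\begin{equation}\label{eq:block}
 l_{i+h}=l_i\quad(n-2J<i\le n),\qquad l_{n+1+h}\ne l_{n+1}.
\end{equation}
Put $S=L_{n+h}-L_n$, so that $|S-\sigma h|\le2C$. There are finitely
many possible pairs $(h,S)$, so we may fix one that occurs for
infinitely many $n$.

Let $A_i=\max(0,L_{i+h}-S)$. Let $B_i=A_i$ for $i\le J$, and $B_i=L_i$
for $i>J$. Both sequences are close, and they do not depend on $n$. By
(\ref{eq:forget}), as $m\to\infty$,
\begin{equation}\label{eq:ratios}
 \frac{q_{m+1}(A)}{q_m(A)}-r_{m+h}\to0,\qquad
 \frac{q_{m+1}(B)}{q_m(B)}-r_m\to0.
\end{equation}
Choose $n>3J$ satisfying (\ref{eq:block}), with the given $h$ and $S$,
so large that both differences in (\ref{eq:ratios}) are at most
$J^{-1/2}$ in absolute value for $m\ge n-J$.

We have $A_i=B_i$ for $n-2J\le i\le n$, so (\ref{eq:bulk}) applies for
$n-J\le m\le n$. It also applies with $m=n+1$ to $B$ and the sequence
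$A'$ obtained from $A$ by changing $A_{n+1}$ to $L_{n+1}$. Since
$A_{n+1}$ and $L_{n+1}$ are different, and both are at least $A_n$,
equation (\ref{eq:ext}) shows that
$|q_{n+1}(A)-q_{n+1}(A')|\ge q_n(A)$. All the quotients involved are
bounded, by (\ref{eq:order}). We conclude that
\begin{equation}\label{eq:split}
 r_{m+h}-r_m=O(J^{-1/2})\quad(n-J\le m<n),\qquad
 |r_{n+h}-r_n|\ge1-O(J^{-1/2}).
\end{equation}

Let $b_n=n^{3/2}\rho^{-n}q_n$, so that $b_n\asymp1$. A \emph{right
limit} of $(b_n)$ is a sequence $(\eta_i)_{i\in\mathbb Z}$ of the form
$\eta_i=\lim_jb_{n_j+i}$, where $n_j\to\infty$. Let $J\to\infty$ in the
construction above, and pass to a subsequence along which $b_{n+i}$ and
$b_{n+h+i}$ converge for every $i$. We obtain two positive right limits
$\eta$ and $\eta'$. By (\ref{eq:split}),
$\eta'_{i+1}/\eta'_i=\eta_{i+1}/\eta_i$ for all $i<0$, but not for
$i=0$. Thus, with $\mu=\eta'_0/\eta_0$,
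\begin{equation}\label{eq:right}
 \eta'_i=\mu\eta_i\quad(i\le0),\qquad \eta'_1\ne\mu\eta_1.
\end{equation}

Suppose that $F(z)=Q(z/\rho)-1$ continues analytically to a
neighbourhood of a point of the unit circle. Then $F$ is analytic in the
union of the unit disc and a thin sector of radius larger than $1$. This
domain is star-shaped about $0$, so the formula
$$
 \sum_{n\ge1}b_nz^n=\frac1{\sqrt\pi}\Bigl(z\frac d{dz}\Bigr)^2
 \int_0^\infty F(ze^{-y})\,y^{-1/2}\,dy
$$
continues $\sum b_nz^n$ across an arc of the circle. Now we use a
theorem of Agmon, in the form given by Breuer and Simon
\cite[Th.~1.3]{BS}. It states that if a series with bounded coefficients
continues analytically across an arc of the unit circle then, for every
right limit $\eta$, the function $\sum_{i\ge0}\eta_iz^i$ continues
across that arc to $-\sum_{i<0}\eta_iz^i$. By linearity the same holds
for $\eta'-\mu\eta$. This sequence vanishes for $i<0$, so it vanishes
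identically, contrary to (\ref{eq:right}).

Together with Theorem~\ref{th:main}, this yields a dichotomy.

\begin{theorem}\label{th:line}
Suppose that $L_n=\sigma n+O(1)$ for some real $\sigma>0$, and let
$\rho=(k+\sigma)^{k+\sigma}/(k^k\sigma^\sigma)$. Then
$q_n\asymp\rho^nn^{-3/2}$, and one of the following holds: either
$(l_n)$ is eventually periodic and $Q$ is algebraic, or every point of
the circle $|z|=1/\rho$ is a singularity of $Q$.
\end{theorem}

\medskip

An eventually periodic rule has rational $\sigma$. So the second
alternative holds for every line of irrational slope, whatever its
intercept. The question in \cite{KMSY} is the case $k=1$,
$L_n=\lceil(n-1)\sigma\rceil$, and the answer is the same for algebraic
and for transcendental irrational slopes. As an example, for $k=1$ and
$L_n=\lfloor n\sqrt2\rfloor$, formula (\ref{eq:spi}) gives
$$
 Q(z)=1+2z+5z^2+19z^3+66z^4+293z^5+\cdots,
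$$
and this series cannot be continued beyond its disc of convergence.
Rational slopes are covered too: the conclusion holds, for instance,
when $(l_n)$ is the Thue--Morse sequence.

\section{Divergent series}\label{sec:div}

It remains to examine the case in which $Q$ is D-finite and has radius
of convergence zero. For large $n$ we have a recurrence
$$
 P_d(n)q_{n+d}+\dots+P_0(n)q_n=0,\qquad
 P_i\in\mathbb Q[n],\quad P_0P_d\ne0.
$$
We use the Perron--Kreuser theorem (see \cite[Th.~2]{MS}). It provides,
for large $n$, a basis $y_1,\dots,y_d$ of solutions with
$$
 \limsup_{n\to\infty}|y_i(n)/n!^{\kappa_i}|^{1/n}=|\lambda_i|.
$$
Here the $-\kappa_i$ are the slopes of the edges of the Newton polygon
of the recurrence, and the $\lambda_i$ are the roots of the
characteristic equations of these edges, counted with multiplicity. In
particular the $\kappa_i$ are rational, the $\lambda_i$ are algebraic
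and non-zero, and $|P_0(n)/P_d(n)|\sim\prod_i|\lambda_i|n^{\kappa_i}$.

The determinant $W(n)=\det(y_i(n+j-1))_{1\le i,j\le d}$ is non-zero and
satisfies $|W(n+1)|=|P_0(n)/P_d(n)|\,|W(n)|$. Hence
$|W(n)|=e^{o(n)}\prod_i|\lambda_i|^nn!^{\kappa_i}$. Among the $y_i$ that
occur in the expansion of $(q_n)$, pick one for which
$(\kappa_i,|\lambda_i|)$ is lexicographically largest, and call this
pair $(\kappa,\lambda)$. Then $q_n\le\lambda^nn!^\kappa e^{o(n)}$.
Replacing this $y_i$ by $(q_n)$ multiplies $W(n)$ by a non-zero
constant. Expanding the new determinant, and using the upper bounds for
the other rows and the monotonicity of $q_n$, we get
$q_{n+d-1}\ge\lambda^nn!^\kappa e^{o(n)}$. Therefore
\begin{equation}\label{eq:growth}
 \log q_n=\kappa\log n!+n\log\lambda+o(n),
\end{equation}
and $\kappa>0$ because $Q$ diverges.

We now exhibit an explicit boundary with the same growth. Let
$$
 \gamma=1+\frac\kappa k,\qquad c=\frac{k\lambda^{1/k}}{e\gamma},\qquad
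 L^*_n=\lfloor cn^\gamma\rfloor,\qquad q^*_n=q_n(L^*).
$$
The numbers $\phi_i=ci^\gamma-c(i-1)^\gamma$ increase to infinity, and
$(e\phi_i/k)^k\sim\lambda i^\kappa$. We check that $q^*_n$ satisfies
(\ref{eq:growth}).

For the upper bound, let $t_i=k/(k+\phi_i)$. Given a sequence in
$\Omega_n(L^*)$, put $v_i=x_{ki}-x_{k(i-1)}$, with $x_0=0$. The partial
sums of $v_i-\phi_i$ are non-positive, while $-\log(1-t_i)$ is positive
and decreasing. Summation by parts gives
$\prod_{i\le n}(1-t_i)^{v_i-\phi_i}\ge1$. Summing this product over all
non-decreasing sequences of $kn$ non-negative integers, we obtain
$$
 q^*_n\le\prod_{i=1}^nt_i^{-k}(1-t_i)^{-\phi_i}
 \le\prod_{i=1}^ne^k\Bigl(1+\frac{\phi_i}k\Bigr)^k
 =\lambda^nn!^\kappa e^{o(n)}.
$$

For the lower bound, fix a positive integer $b$ and group the turns in
blocks of length $b$. Set the entries of the first block equal to $0$.
For $s\ge1$, choose the $kb$ entries for the turns $sb+1,\dots,(s+1)b$
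in the interval $[L^*_{(s-1)b},L^*_{sb}]$. All the constraints are
satisfied, and as $s\to\infty$ the number of choices for this block is
at least
$$
 \frac{(L^*_{sb}-L^*_{(s-1)b})^{kb}}{(kb)!}
 \ge(1+o(1))\frac{(\lambda(sb)^\kappa)^b}{ekb}.
$$
Hence $\log q^*_n\ge\kappa\log n!+n\log\lambda-n\log(ekb)/b-o(n)$. Since
$b$ is arbitrary, $q^*_n$ satisfies (\ref{eq:growth}). It follows that
$$
 \Delta_n=\max_{i\le n}|\log(q_i/q^*_i)|=o(n).
$$

The last step is to show that boundaries with similar counts are
themselves similar. For $x\ge0$, let $U_n(x)$ be the number of sequences
in $\Omega_n(L)$ with $x_{kn}\le x$, and let $U_0(x)=1$. Define $U^*_n$
from $L^*$ in the same way. With the operator
$\Sigma U(x)=\sum_{y=0}^xU(y)$ we have
$U_n(x)=\Sigma^kU_{n-1}(\min(x,L_n))$, that is,
$$
 U_n=\min\bigl(q_n,\Sigma^kU_{n-1}\bigr).
$$
This recursion involves the counts but not the boundary. It is a
discrete analogue of the optimal stopping form of the inverse
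first-passage problem \cite{EJ}. By induction it gives
$U_n\le e^{\Delta_n}U^*_n$ and $U^*_n\le e^{\Delta_n}U_n$.

Suppose that $L^*_n=L_n+y$ with $y>0$, and let $j\ge1$. Since $U_n=q_n$
on $[L_n,\infty)$,
$$
 q_n\binom{y+kj}{kj}\le\Sigma^{kj}U_n(L^*_n)
 \le e^{\Delta_n}\Sigma^{kj}U^*_n(L^*_n)\le e^{\Delta_n}q^*_{n+j}.
$$
Fix $0<\varepsilon<1$ and take $j=\lceil\varepsilon n\rceil$. By
(\ref{eq:growth}) for both sequences,
$$
 \Bigl(\frac y{kj}\Bigr)^{kj}\le\binom{y+kj}{kj}
 \le e^{o(n)}\bigl(\lambda(2n)^\kappa\bigr)^j,
$$
so that $y\le(1+o(1))\,k(2^\kappa\lambda)^{1/k}\varepsilon n^\gamma$.
The same argument applies with $L$ and $L^*$ interchanged. As
$\varepsilon$ is arbitrary, $L_n-L^*_n=o(n^\gamma)$.

Combining this with Theorem~\ref{th:main}, we reach our last statement.

\begin{theorem}\label{th:div}
Let $k$ be a positive integer, let $l_1,l_2,\dots$ be any sequence of
non-negative integers, and suppose that $Q$ is D-finite. Then either
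$(l_n)$ is eventually periodic, or
$$
 L_n\sim\frac{\xi}{e}\,n^\gamma
$$
for some rational number $\gamma>1$ and some algebraic number $\xi>0$.
\end{theorem}

\medskip

In particular, $Q$ is not D-finite when $l_n$ is a non-constant
polynomial in $n$, or when $L_n=\lfloor n^\gamma\rfloor$ with
$\gamma>1$, because $e$ is transcendental. Nor is it D-finite when
$l_n=2^n$, or when $l_n$ is the $n$th prime, because $L_n$ is then not
asymptotic to a constant times a power of $n$.

\section{Concluding Remarks}

Inequality (\ref{eq:gap}) also singles out the setting of the original
problem: if $q_{n+1}/q_n$ has a finite limit, then the rule is
eventually constant. When the limit is $1$ this follows from
(\ref{eq:triv}). When it is larger, $\liminf L_n/n>0$ by
(\ref{eq:triv}), and we take $h=1$ in (\ref{eq:gap}).

The classification of the algebraic series is complete, and so is that
of the convergent D-finite ones. We believe that the second alternative
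in Theorem~\ref{th:div} never occurs, so that convergence could be
dropped from Theorem~\ref{th:main}(c), but we have not proved this. A
test case is $k=1$ and $L_n=\lfloor n^2/e\rfloor$. The difficulty is
that moving the boundary by one unit changes $r_n$ by a bounded amount,
while $r_n$ itself is now unbounded. An analogue of (\ref{eq:gap}) for
differences of higher order seems to be needed.

\end{document}
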